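\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\bar\delta}

\begin{document}
\title[Convexity and symmetry in sectors and cones]{Convexity, mean curvature and symmetry for semilinear elliptic equations in spherical sectors and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciraolo, Pacella and Polvara found nonradial positive solutions of semilinear equations in sectors and cones spanned by a spherical domain $D$ with first Neumann eigenvalue $\lambda_1(D)<N-1$. We show that this is not the threshold for symmetry. In every dimension $N\ge3$, one boundary point of negative mean curvature yields nonradial solutions of the slightly subcritical Lane--Emden problem in the sector. In the opposite direction, the Gidas--Ni--Nirenberg theorem holds in smooth convex sectors for every locally Lipschitz nonlinearity. For $N=3$ we also prove that the critical Neumann problem has solutions of arbitrarily large energy in every smooth nonconvex cone. Thus, in $\R^3$, symmetry for either problem is equivalent to the convexity of the cone.
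\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $N\ge3$ and $D$ is a smooth connected open subset of $\S^{N-1}$ with $\partial D\neq\emptyset$. It generates the cone and the spherical sector
\[
\Sigma_D=\{rq:\ q\in D,\ r>0\},\qquad S_D=\Sigma_D\cap B_1 .
\]
We write $\Gamma_1=\partial\Sigma_D\cap\partial S_D$ and denote by $\nu$ the outer unit normal. We are concerned with the positive weak solutions $u\in H^1_0(S_D\cup\Gamma_1)$ of
\begin{equation}\label{sector}
-\Delta u=f(u)\ \text{ in }S_D,\qquad \partial_\nu u=0\ \text{ on }\Gamma_1,\qquad u=0\ \text{ on }D,
\end{equation}
where $f$ is locally Lipschitz. We also consider the critical problem
\begin{equation}\label{cone}
-\Delta u=u^{p_S},\ \ u>0\ \text{ in }\Sigma_D,\qquad \partial_\nu u=0\ \text{ on }\partial\Sigma_D,\qquad u\in\mathcal D^{1,2}(\Sigma_D),
\end{equation}
where $p_S=2^*-1=\frac{N+2}{N-2}$ and $\mathcal D^{1,2}=\{u\in L^{2^*}:|\nabla u|\in L^2\}$. The radial solutions of \eqref{cone} are the bubbles
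\[
U_{\delta,\xi}(x)=\alpha_N\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{\frac{N-2}2},\qquad \alpha_N=(N(N-2))^{\frac{N-2}4},
\]
with $\xi=0$. The question is which cones admit only radial positive solutions.

For the ball, radial symmetry is the theorem of Gidas, Ni and Nirenberg \cite{GNN}. Berestycki and Pacella \cite{BP} extended it to convex planar sectors. In higher dimensions, convex sectors were treated by Dipierro, Poggesi and Valdinoci \cite{DPV} for a class of nonnegative $f$. As for \eqref{cone}, in a convex cone every solution is a bubble \cite{LPT,CFR}.

Nonradial solutions of \eqref{cone} in some nonconvex cones were first found by Clapp and Pacella \cite{CP}. Ciraolo, Pacella and Polvara \cite{CPP} then linked symmetry breaking to the first nontrivial Neumann eigenvalue $\lambda_1(D)$ of the Laplace--Beltrami operator on $D$. Assuming $\lambda_1(D)<N-1$, they obtained a nonradial solution of \eqref{sector} for $f(u)=u^p$ with $p$ close to $p_S$ \cite[Theorem 1.3]{CPP}. If in addition $\bar D$ lies in an open half-sphere, they obtained a nonradial solution of \eqref{cone} \cite[Theorem 1.4]{CPP}. Bifurcation at $\lambda_1(D)=N-1$ was studied in \cite{PPP}. Recently it was conjectured in \cite[Section 1]{APPP} that the classification of the solutions of \eqref{cone} extends from convex cones to all cones with $\lambda_1(D)\ge N-1$.

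Our first result replaces the spectral hypothesis by a local one. Let $H$ be the mean curvature of $\partial\Sigma_D\setminus\{0\}$, that is, the average of the principal curvatures, with the sign for which convex cones have $H\ge0$.

\begin{theorem}\label{T1}
Let $N\ge3$ and assume that $H<0$ at some point. Then there is $p_0<p_S$ such that, for every $p\in(p_0,p_S)$, problem \eqref{sector} with $f(u)=u^p$ has a nonradial positive solution.
\end{theorem}

This covers domains with arbitrarily large $\lambda_1(D)$, for instance small copies on the sphere of any smooth bounded domain of $\R^{N-1}$ that is not mean convex. On the side of symmetry, we extend the theorem of \cite{BP} to higher dimensions, with no sign or growth condition on $f$.

\begin{theorem}\label{T2}
Let $N\ge3$, let $\Sigma_D$ be convex and let $f$ be locally Lipschitz. Then every bounded positive weak solution of \eqref{sector} is radial and nonincreasing in $|x|$.
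\end{theorem}

For the critical problem in $\R^3$ we remove both hypotheses of \cite[Theorem 1.4]{CPP}, and we find infinitely many solutions instead of one. Set $A=\frac12\int_{\R^N}U_{1,0}^{2^*}$.

\begin{theorem}\label{T3}
Let $N=3$ and let $\Sigma_D$ be nonconvex. For every sufficiently large integer $k$, problem \eqref{cone} has a nonradial solution $u_k$ with $u_k(x)=O(|x|^{-1})$ at infinity. Moreover $\int_{\Sigma_D}|\nabla u_k|^2=kA+o(1)$ as $k\to\infty$.
\end{theorem}

Together, these theorems answer the question completely in dimension three.

\begin{corollary}\label{C}
For $N=3$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Sigma_D$ is convex;
\item[(ii)] for every locally Lipschitz $f$, all bounded positive solutions of \eqref{sector} are radial;
\item[(iii)] for some sequence $p_n\uparrow5$, all positive solutions of \eqref{sector} with $f(u)=u^{p_n}$ are radial;
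\item[(iv)] all solutions of \eqref{cone} are bubbles;
\item[(v)] the set of solutions of \eqref{cone} is bounded in $\mathcal D^{1,2}(\Sigma_D)$.
\end{enumerate}
\end{corollary}

In particular the conjecture of \cite{APPP} on \eqref{cone} is false for $N=3$. An elementary example shows that it fails in every dimension, even for least energy solutions.

\begin{proposition}\label{P}
For all $N\ge3$ and $M>0$ there is a smooth $D$ with $\lambda_1(D)>M$ such that the Sobolev quotient of $\Sigma_D$ has minimizers, none of which is radial.
\end{proposition}

Convex cones satisfy $\lambda_1(D)\ge N-1$ (see \cite{APPP}). Hence, for $N=3$, Theorems \ref{T1} and \ref{T3} contain the two existence theorems of \cite{CPP} quoted above. For $N\ge4$, Theorem \ref{T1} is a new criterion to be added to theirs. We do not obtain a full characterization in those dimensions, where a nonconvex cone may have $H\ge0$, and our proof of Theorem \ref{T3} does not extend to them.

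The proof of Theorem \ref{T1} is a linking argument with one bubble on $\Gamma_1$, which the curvature pushes away from the vertex and the Dirichlet condition pushes back. The effect of $H$ on a boundary bubble goes back to \cite{AM}. Rey and Wei \cite{RW} used negative mean curvature for slightly subcritical pure Neumann problems, and a balance between curvature and a Dirichlet boundary appears for spike layers in \cite{GMMP,Di}.

Theorem \ref{T3} uses the number of bubbles as the large parameter, as Wang, Wei and Yan \cite{WWY} did in bounded domains with symmetries. Here a min-max argument replaces the symmetry of the domain. As in Bahri and Coron \cite{BC}, it exploits the fact that interactions prevail when there are many bubbles. As in \cite{PPP}, we work with Kelvin invariant functions.

For Theorem \ref{T2} we move all planes at once, by maximizing a function of two points. The argument is inspired by mirror couplings and two-point maximum principles (see \cite{PG,AC}) and by the maximum principle in narrow domains \cite{BN}. Its last step, from local to global symmetry, is in the spirit of \cite{Br}.

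Section 2 collects the estimates for a single bubble. Theorems \ref{T2} and \ref{T1} are proved in Section 3. Section 4 contains the proofs of Theorem \ref{T3}, Corollary \ref{C} and Proposition \ref{P}.

\section{Preliminary results}
We write $\Sigma=\Sigma_D$, $X=\mathcal D^{1,2}(\Sigma)$, $\langle u,v\rangle=\int_\Sigma\nabla u\cdot\nabla v$, $\|u\|^2=\langle u,u\rangle$, and $|\cdot|_s$ for the $L^s$ norm. The symbol $\asymp$ means comparability up to constants. On $\partial D$ we put $h=-H$, so that $H(rq)=-h(q)/r$.

The substitution $u(rq)=r^{-\frac{N-2}2}v(\log r,q)$ identifies $X$ with $H^1(\R\times D)$. Hence $X$ embeds in $L^{2^*}(\Sigma)$ and has traces in $L^{\frac{2(N-1)}{N-2}}(\partial\Sigma)$, and the Kelvin transform $u_*(x)=|x|^{2-N}u(x/|x|^2)$ is an isometry of $X$. It preserves the functional
\[
J(u)=\frac12\|u\|^2-\frac1{2^*}\int_\Sigma u_+^{2^*}.
\]

In this section $U=U_{\delta,\xi}$, where $\delta\to0$ and $\xi$ lies in a fixed compact subset of $\partial\Sigma\setminus\{0\}$. All estimates are uniform in $\xi$. Given an orthonormal basis $e_1,\dots,e_{N-1}$ of $T_\xi\partial\Sigma$, let $Z^0=\delta\partial_\delta U$ and $Z^m=\delta\, e_m\cdot\nabla_\xi U$. Since $x\cdot\nu(x)=0$ and $\partial\Sigma$ is smooth near $\xi$, we have
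\[
|(x-\xi)\cdot\nu(x)|\le C\min\{1,|x-\xi|^2\},\qquad |e_m\cdot\nu(x)|\le C\min\{1,|x-\xi|\}.
\]
Also $\partial_\nu U=-(N-2)U\,\frac{(x-\xi)\cdot\nu}{\delta^2+|x-\xi|^2}$. Differentiating in the parameters we get, for $Z\in\{U,Z^0,\dots,Z^{N-1}\}$,
\begin{equation}\label{flux}
|Z|\le CU\ \text{ in }\Sigma,\qquad |\partial_\nu Z|\le \frac{CU}{1+|x|^2}\ \text{ on }\partial\Sigma .
\end{equation}
Let $s=\frac12$ if $N=3$ and $s=\frac34$ if $N\ge4$. From $U\le C\delta^s|x-\xi|^{-\frac{N-2}2-s}$ and the trace inequality,
\begin{equation}\label{trace}
\int_{\partial\Sigma}\frac{U|\phi|}{1+|x|^2}\le C\delta^s\|\phi\|,\qquad \phi\in X .
\end{equation}
Finally we set $\omega(\delta)=\delta|\log\delta|$ if $N=3$ and $\omega(\delta)=\delta$ if $N\ge4$. Note that $\delta^{2s}=o(\omega(\delta))$.

\begin{proposition}\label{one}
Both $\|U\|^2$ and $\int_\Sigma U^{2^*}$ equal $A+O(\omega(\delta))$, and for some $a=a(N)>0$
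\[
J(U)=\frac AN-aH(\xi)\,\omega(\delta)+o(\omega(\delta)).
\]
If $N=3$ the last remainder is $O(\delta)$.
\end{proposition}

\begin{proof}
Let $U_1(t)$ be the radial profile of $U_{1,0}$ and put
\[
\kappa_1(t)=t^{-N}\!\int_t^\infty U_1^{2^*}r^{N-1}dr,\quad \kappa_2(t)=\frac{(N-2)U_1(t)^2}{1+t^2},\quad
\mathcal I(\kappa)=\delta^{-N}\!\int_{\partial\Sigma}\kappa\Big(\frac{|x-\xi|}\delta\Big)(x-\xi)\cdot\nu .
\]
The field $\delta^{-N}\kappa_1(|x-\xi|/\delta)(x-\xi)$ has divergence $-U^{2^*}$ away from $\xi$, and its flux through $\Sigma\cap\partial B_r(\xi)$ tends to $A$ as $r\to0$. Therefore $\int_\Sigma U^{2^*}=A-\mathcal I(\kappa_1)$. Integrating by parts, $\|U\|^2=A-\mathcal I(\kappa_1)-\mathcal I(\kappa_2)$. Thus $J(U)=A/N-\mathcal I(\kappa_3)$ with $\kappa_3=\kappa_1/N+\kappa_2/2>0$.

Each $\kappa=\kappa_i$ satisfies $\kappa+t|\kappa'|\le Ct^{-N}(1+t)^{2-N}$. So the part of $\partial\Sigma$ outside a fixed neighbourhood of $\xi$ contributes $O(\delta^{N-2})$ to $\mathcal I(\kappa)$. Near $\xi$ write $\partial\Sigma$ as a graph over the disc $\{|y|<r_0\}$ of the tangent plane, in principal coordinates with curvatures $k_i$. Then $|x-\xi|=|y|(1+O(|y|^2))$ and $(x-\xi)\cdot\nu\,d\sigma=(\frac12\sum k_iy_i^2+O(|y|^3))\,dy$. Hence
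\[
\mathcal I(\kappa)=\frac{H(\xi)}2\,\delta\int_{\{z\in\R^{N-1}:\,|z|<r_0/\delta\}}\kappa(|z|)|z|^2dz+O\Big(\delta^{N-2}+\int_0^{r_0}t\,(1+t/\delta)^{2-N}dt\Big).
\]
For $N\ge4$ the first integral converges as $\delta\to0$ and the error is $o(\delta)$. For $N=3$ the error is $O(\delta)$, and $\kappa_3(t)=\frac{\sqrt3}2t^{-4}+O(t^{-6})$ at infinity produces the logarithm.
\end{proof}

We shall use the following fact from \cite{BE}. The problem $-\Delta\phi=\mu U_{1,0}^{p_S-1}\phi$ in $\mathcal D^{1,2}(\R^N)$ has discrete spectrum, and its first two eigenvalues are $1$ and $p_S$. The corresponding eigenspaces are spanned by $U_{1,0}$ and by its $N+1$ derivatives with respect to $(\delta,\xi)$.

\begin{proposition}\label{coer}
There are $\sigma,C>0$ such that, for $\delta$ small and all $\phi\in X$,
\[
(p_S+\sigma)\int_\Sigma U^{p_S-1}\phi^2\le\|\phi\|^2+C\Big(\langle\phi,U\rangle^2+\sum_{m=0}^{N-1}\langle\phi,Z^m\rangle^2\Big).
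\]
\end{proposition}

\begin{proof}
Otherwise there are $\delta_n\to0$, $\xi_n$ and $\phi_n$ such that $\int U^{p_S-1}\phi_n^2=1$, $\limsup\|\phi_n\|^2\le p_S$, and all the scalar products tend to $0$. Rescale by $\delta_n$ around $\xi_n$. Along a subsequence, the domains converge to a half-space and the rescaled $\phi_n$ converge weakly to some $\phi$. By local compactness, and since $U_{1,0}^{p_S-1}\in L^{N/2}$, we have $\int U_{1,0}^{p_S-1}\phi^2=1$. Also $\int|\nabla\phi|^2\le p_S$. The even extension of $\phi$ is orthogonal to the first two eigenspaces, a contradiction.
\end{proof}

\section{Semilinear elliptic problems in spherical sectors}

\subsection{Convex sectors and proof of Theorem \ref{T2}}
For $x\ne y$ let
\[
e=\frac{y-x}{|y-x|},\qquad \Lambda(x,y)=\frac{|y|^2-|x|^2}{2|y-x|}=\frac{x+y}2\cdot e .
\]
The reflection exchanging $x$ and $y$ is the one in the hyperplane $\{w:w\cdot e=\Lambda\}$. We have
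\begin{equation}\label{gradL}
\nabla_x\Lambda=\frac{\Lambda e-x}{|y-x|},\qquad \nabla_y\Lambda=\frac{y-\Lambda e}{|y-x|}.
\end{equation}
Suppose that $\Sigma$ is convex, $x,y\in\bar\Sigma\setminus\{0\}$ and $\Lambda(x,y)>0$. If $x\in\partial\Sigma$, then $x\cdot\nu(x)=0$ and $e\cdot\nu(x)\le0$. If $y\in\partial\Sigma$, then $y\cdot\nu(y)=0$ and $e\cdot\nu(y)\ge0$. Hence, in the two cases respectively,
\begin{equation}\label{sign}
\nabla_x\Lambda\cdot\nu(x)\le0,\qquad \nabla_y\Lambda\cdot\nu(y)\le0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
By elliptic regularity $u\in C^2(S_D)$, and $u$ is $C^1$ up to $\Gamma_1\cap\{0<|x|<1\}$. Since $f(u)$ is bounded, weak comparison gives $u\le C(1-|x|^2)$. So $u$ is continuous on $\bar S_D\setminus\{0\}$ and vanishes on $\bar D$. Let $M$ be a Lipschitz constant of $f$ on $[0,\sup u]$, and set
\[
\Lambda^*=\sup\{\Lambda(x,y):\ x,y\in\bar S_D\setminus\{0\},\ u(y)>u(x)\}\le1 .
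\]
If $\Lambda^*\le0$, then $u(y)\le u(x)$ whenever $|y|>|x|$, and the theorem follows by continuity. Assume therefore that $\Lambda^*>0$.

\smallskip
\textbf{Step 1.} \emph{A barrier.} Let $\varrho\in C^\infty(\bar D)$ be positive in $D$ and equal to the distance from $\partial D$ near $\partial D$. Let $\chi=C-\varrho-\varrho^{3/2}$, with $C$ so large that $\chi>0$, and define
\[
g(x)=|x|^{-1/2}+\sqrt{1-|x|^2}+|x|^2\chi(x/|x|).
\]
Then $g\ge1$, and $\partial_\nu g>0$ on $\Gamma_1\cap\{0<|x|<1\}$. Applying $\mathcal L=-\Delta-M$ to the three summands gives functions that are bounded below and tend to $+\infty$ at $0$, at $\bar D$ and at $\Gamma_1\setminus\{0\}$, respectively. Here we use $-\Delta|x|^{-1/2}=\frac{2N-5}4|x|^{-5/2}$ and $-\Delta_{\S^{N-1}}\chi=\frac34\varrho^{-1/2}+O(1)$. Thus $\mathcal Lg\to+\infty$ at $\partial S_D$.

\smallskip
\textbf{Step 2.} \emph{Almost extremal pairs stay away from $\partial S_D$.} For $0<\lambda<\Lambda^*$ consider
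\[
\Psi(x,y)=(\Lambda(x,y)-\lambda)_+\,\frac{u(y)-u(x)}{g(x)+g(y)} .
\]
Extended by zero where $x=y$, $x=0$ or $y=0$, this function is continuous on $\bar S_D\times\bar S_D$. It has a positive maximum at some $(x,y)=(x_\lambda,y_\lambda)$, and $0<|x|<|y|<1$. Neither point lies on $\Gamma_1$: otherwise, by \eqref{sign}, $\partial_\nu u=0$ and $\partial_\nu g>0$, the outer normal derivative of $\log\Psi$ in that variable would be negative.

Let $R$ be the reflection exchanging $x$ and $y$, and put $w=u-u\circ R$ and $G=g+g\circ R$. Since $\Lambda(Ry',y')$ is constant for $y'$ near $y$, the quotient $w/G$ has a local maximum $m>0$ at $y$. Hence, at $y$,
\[
-m\Delta G\le-\Delta w\le Mw=mMG .
\]
This means $\mathcal Lg(x)+\mathcal Lg(y)\le0$. By Step 1, $x_\lambda$ and $y_\lambda$ lie in a compact subset of $S_D$ that does not depend on $\lambda$.

\smallskip
\textbf{Step 3.} \emph{A local reflection symmetry.} Along a sequence $\lambda\uparrow\Lambda^*$ we have $x_\lambda\to\bar x\in S_D$, $y_\lambda\to\bar y\in S_D$, $\frac{y_\lambda-x_\lambda}{|y_\lambda-x_\lambda|}\to e$ and $\Lambda(x_\lambda,y_\lambda)\to\Lambda^*$. Now let $R$ be the reflection in $\{w:w\cdot e=\Lambda^*\}$, so that $\bar x=R\bar y$. Since $\Lambda(tx,ty)=t\Lambda(x,y)$, letting $t\downarrow1$ gives
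\begin{equation}\label{order}
u(y)\le u(x)\quad\text{for all }x\neq y\text{ in }S_D\text{ with }\Lambda(x,y)\ge\Lambda^* .
\end{equation}
So $v=u\circ R-u$ satisfies $v\ge0$ and $|\Delta v|\le Mv$ in the open convex set
\[
\mathcal C=\{y\in S_D:\ Ry\in S_D,\ y\cdot e>\Lambda^*\}.
\]
Recall that $u(y_\lambda)>u(x_\lambda)$. If $\bar x\ne\bar y$, then $\bar y\in\mathcal C$ and $v(\bar y)=0$. If $\bar x=\bar y$, then $\mathcal C$ contains a half-ball centred at $\bar y$, and $v(\bar y)=0$, $\partial_ev(\bar y)=-2\partial_eu(\bar y)\le0$. By the strong maximum principle in the first case, and Hopf's lemma in the second, $v\equiv0$ in $\mathcal C\neq\emptyset$.

\smallskip
\textbf{Step 4.} \emph{Conclusion.} Put $z=\Lambda^*e\ne0$. By \eqref{order} and Step 3, each $y\in\mathcal C$ is a local maximum point of $u$ under the constraint $\Lambda(Ry,\cdot)\ge\Lambda^*$. By \eqref{gradL}, $\nabla u(y)$ is then a multiple of $y-z\neq0$. So the functions
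\[
v_{ij}=(y-z)_i\,\partial_ju-(y-z)_j\,\partial_iu
\]
vanish in $\mathcal C$. They belong to $W^{2,2}_{loc}(S_D)$ and satisfy $|\Delta v_{ij}|\le M|v_{ij}|$ a.e. By unique continuation they vanish in all of $S_D$.

Take $q\in D$ not parallel to $z$. In the plane spanned by $q$ and $z$, the circle through $q$ with centre $z$ crosses the unit sphere transversally at $q$. Hence an arc of this circle ending at $q$ lies in $S_D$. On that arc $u$ is constant, so it equals $u(q)=0$. This contradicts $u>0$.
\end{proof}

\subsection{Lane--Emden nonlinearities and proof of Theorem \ref{T1}}
Let $p=p_S-\e$ with $\e\to0^+$. We regard $X_0=H^1_0(S_D\cup\Gamma_1)$ as a subspace of $X$ and set
\[
\mathcal E(u)=\frac A2\log\frac{\|u\|^2}{|u_+|_{p+1}^2},\qquad u\in X_0,\ u_+\not\equiv0 .
\]
Critical points of $\mathcal E$ are multiples of positive solutions of \eqref{sector} with $f(u)=u^p$. Since $X_0$ embeds compactly in $L^{p+1}$, the restriction of $\mathcal E$ to the unit sphere of $X_0$ satisfies the Palais--Smale condition at every finite level.

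Define $\delta_\e\to0$ and $d_\e$ by $\omega(\delta_\e)=\e=(\delta_\e/d_\e)^{N-2}$. Then $d_\e\to0$ and $\delta_\e=o(d_\e)$. We use the notation
\[
\delta=t\delta_\e,\qquad \xi=rq\ \ (q\in\partial D),\qquad d=1-r,\qquad \tau=\delta/d,
\]
and for $L\ge2$ we let
\[
P_L=\{(\delta,\xi):\ L^{-1}\le t\le L,\ \ r\ge L^{-1},\ \ d\ge L^{-2}d_\e\}.
\]
On $P_L$ we have $\tau^{N-2}=\e\,(td_\e/d)^{N-2}=O(\e)$.

The Kelvin transform of $U=U_{\delta,\xi}$ is the bubble with parameters $(\delta,\xi)/(\delta^2+r^2)$, namely
\begin{equation}\label{kelvin}
U_*(x)=\alpha_N\delta^{\frac{N-2}2}\big[\delta^2+|x-\xi|^2+(1-|x|^2)(1-r^2-\delta^2)\big]^{-\frac{N-2}2}.
\end{equation}
So $W=W_{\delta,\xi}=(U-U_*)|_{S_D}$ is positive and belongs to $X_0$.

\begin{proposition}\label{exp}
There are constants $b>0$, $b'\in\R$ and $c_N>0$, depending only on $N$, with the following property. Put $e_\e=\frac AN\log A-b\e\log\delta_\e+b'\e$. For fixed $L$, uniformly on $P_L$,
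\begin{equation}\label{EW}
\mathcal E(W)=e_\e+\e\Big(a\,h(q)\frac tr-b\log t\Big)+\frac I2+o(\e),\qquad 2c_N\tau^{N-2}\le I\le C\tau^{N-2},
\end{equation}
where $I=\int_{S_D}U^{p_S}U_*$. Moreover there are $c,\eta_0>0$, depending on $L$, such that
\begin{equation}\label{Ephi}
\mathcal E(W+\phi)\ge\mathcal E(W)+c\|\phi\|^2-o(\e)
\end{equation}
for all $\phi\in X_0$ with $\|\phi\|\le\eta_0$ that are orthogonal to $W$ and to its derivatives with respect to $\delta$ and $\xi\in\partial\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{kelvin}, in $S_D$ we have $U_*\le U$ and $U_*\le C\delta^{\frac{N-2}2}(d+|x-\xi|)^{2-N}$. In $B_\delta(\xi)$ we have $U_*\ge c(N)\delta^{\frac{N-2}2}d^{2-N}$. This gives the bounds on $I$. Setting $x=\xi+\delta y$ and using $(\tau^{-1}+|y|)^{2-N}\le\tau^{\frac{N-1}2}(1+|y|)^{\frac{3-N}2}$ in the first two terms, we also find
\begin{equation}\label{int}
|U^{p_S-1}U_*|^2_{L^{\frac{2N}{N+2}}(S_D)}+\int_{S_D}\big(U^{p_S-1}U_*^2+U_*^{p_S}U\big)+\int_{\Sigma\setminus S_D}U^{2^*}=O(\tau^{N-1})=o(\e).
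\end{equation}
On the boundary,
\[
\int_{\Gamma_1}UU_*+\int_{\partial\Sigma\setminus\Gamma_1}\frac{U^2}{1+|x|^2}\le C\delta^{N-2}\int_0^2(d+s)^{2-N}ds\le C\delta^{N-2}d^{\frac52-N}\le C\e\, d_\e^{1/2}=o(\e).
\]
Now $\|W\|^2=\int_{S_D}(U^{p_S}-U_*^{p_S})W+\int_{\Gamma_1}W\partial_\nu W$, and \eqref{flux} applies to both $U$ and $U_*$. Therefore
\[
\|W\|^2=\|U\|^2-I+o(\e),\qquad \int W^{2^*}=\int_\Sigma U^{2^*}-2^*I+o(\e).
\]
Both quantities are $A+O(\e)$, and $\omega(\delta)=t\e+o(\e)$. By Proposition \ref{one},
\[
\frac A2\log\frac{\|W\|^2}{|W|_{2^*}^2}=\frac AN\log A+\e\,a\,h(q)\frac tr+\frac I2+o(\e).
\]
The function $\tilde W(y)=\delta^{\frac{N-2}2}W(\xi+\delta y)$ lies between $0$ and $U_{1,0}$. Up to a rotation, it converges pointwise to the restriction of $U_{1,0}$ to a half-space. By dominated convergence, $\frac{d}{ds}\log|\tilde W|_s$ tends to a constant depending only on $N$ as $s\to2^*$ and $\e\to0$. Hence
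\begin{equation}\label{sub}
A\log|W|_{p+1}=A\Big(\frac N{p+1}-\frac N{2^*}\Big)\log\delta+A\log|\tilde W|_{p+1}=A\log|W|_{2^*}+b\e\log\delta-b'\e+o(\e),
\end{equation}
with $b=AN/(2^*)^2$. This proves \eqref{EW}.

Now let $\phi$ be as in the statement. We have
\[
0=\langle W,\phi\rangle=\int(U^{p_S}-U_*^{p_S})\phi+\int_{\Gamma_1}\phi\,\partial_\nu W,
\]
and also
\[
|W^{p_S}-U^{p_S}+U_*^{p_S}|\le CU^{p_S-1}U_*,\qquad |W^p-W^{p_S}|\le C\e\,(1+|\log\delta|\,W^{p_S}).
\]
So \eqref{flux}, \eqref{trace} and \eqref{int} give $\int W^p\phi=o(\sqrt\e)\|\phi\|$. Moreover $\int W^{p+1}\to A$ and $|W^{p-1}-U^{p_S-1}|_{N/2}\to0$. By Taylor's formula, for some $\gamma=\gamma(N)>0$,
\[
\mathcal E(W+\phi)-\mathcal E(W)\ge\frac12\Big(\|\phi\|^2-p_S\int U^{p_S-1}\phi^2\Big)-o(\sqrt\e)\|\phi\|-\big(o(1)+C\|\phi\|^\gamma\big)\|\phi\|^2 .
\]
For $Z\in\{U,Z^0,\dots,Z^{N-1}\}$, the function $\phi$ is orthogonal to $(Z-Z_*)|_{S_D}$. The squared distance of the latter from $Z$ in $X$ is $2\int_{\Sigma\setminus S_D}|\nabla Z|^2=O(\tau^{N-2})$. Thus $\langle\phi,Z\rangle=o(1)\|\phi\|$, and \eqref{Ephi} follows from Proposition \ref{coer} and Young's inequality.
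\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $h_0=h(q_0)=\max h>0$ and $\Omega=\{q\in\partial D:h(q)>h_0/4\}$. Write $\Phi=(\mathcal E-e_\e)/\e$ and $\hat W=W/\|W\|$. The function
\[
\mu(s)=\min_{t>0}\,(ast-b\log t)=b+b\log(as/b)
\]
is increasing and unbounded. Let $t_0=2b/(ah_0)$ be the minimum point for $s=h_0/2$, and set
\[
c_1=\mu(3h_0/5),\qquad c_2=2ah_0t_0-b\log t_0+1>c_1 .
\]
We show that, for small $\e$, $\Phi$ has a critical value in $[c_1,c_2]$, and that this is not the level of the radial solution.

\smallskip
\textbf{Step 1.} \emph{A test family.} For $q\in\bar\Omega$ let $\gamma_0(q)=\hat W_{t_0\delta_\e,\,q/2}$. Here $I=o(\e)$, so \eqref{EW} gives $\Phi(\gamma_0(q))=2ah(q)t_0-b\log t_0+o(1)$. Therefore
\begin{equation}\label{test}
\Phi\circ\gamma_0<c_2\ \text{ on }\bar\Omega,\qquad \Phi\circ\gamma_0<c_1\ \text{ on the (possibly empty) set }\partial\Omega .
\end{equation}

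\smallskip
\textbf{Step 2.} \emph{Lower bounds.} Fix $L\ge\max\{2,t_0,1/t_0\}$ so large that
\[
G(\delta,\xi):=\frac34ah_0\frac tr-b\log t+c_N\Big(\frac{td_\e}d\Big)^{N-2}>c_2+1\qquad\text{if }0<r<1\text{ and }(\delta,\xi)\notin P_L .
\]
This is possible because, outside $P_L$, either $t\notin[L^{-1},L]$, or $r<L^{-1}$, or $td_\e/d>L$. For a small $\eta>0$, depending on $L$ but not on $\e$, let
\[
\mathcal N=\{u\in X_0:\ \|u\|=1,\ \|u-\hat W_{\delta',\xi'}\|<\eta\ \text{ for some }(\delta',\xi')\in P_L\}.
\]

Given $u\in\bar{\mathcal N}$, let $(\delta,\xi)$ minimize $\|u-\hat W_{\delta,\xi}\|$ over $P_{3L}$. Since $\|W-U\|\to0$, there is $(\delta',\xi')\in P_L$ with $\|U_{\delta,\xi}-U_{\delta',\xi'}\|\le C\eta$. For small $\eta$ and $\e$ this forces $\frac12\le\delta/\delta'\le2$ and $|\xi-\xi'|\le\delta'$, as one sees by rescaling by $\delta'$ around $\xi'$. So $(\delta,\xi)$ is interior to $P_{3L}$. By minimality, $u$ is a positive multiple of $W+\phi$, where $\phi$ satisfies the orthogonality conditions of Proposition \ref{exp} and $\|\phi\|\asymp\|u-\hat W\|\le\eta$.

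The barycentre $B(u)=\int x|\nabla u|^2$ satisfies $|B(u)-\xi|\le2\eta+o(1)$. Hence the nearest point $\beta(u)\in\partial D$ to $B(u)/|B(u)|$ is well defined and continuous on $\bar{\mathcal N}$, and $|\beta(u)-q|\le C\eta$. If $\beta(u)=q_0$, then $h(q)\ge\frac34h_0$, and Proposition \ref{exp} on $P_{3L}$ yields
\[
\Phi(u)\ge G(\delta,\xi)+c\|\phi\|^2/\e-o(1).
\]
We always have $G\ge\mu(3h_0/4)>c_1$. If $u\in\partial\mathcal N$, then either $(\delta,\xi)\notin P_L$ or $\|u-\hat W\|=\eta$. Thus, for small $\e$,
\begin{equation}\label{link}
\Phi>c_1\ \text{ on }\bar{\mathcal N}\cap\beta^{-1}(q_0),\qquad \Phi>c_2\ \text{ on }\partial\mathcal N\cap\beta^{-1}(q_0).
\end{equation}

\smallskip
\textbf{Step 3.} \emph{A critical value.} Suppose that $\Phi$ has no critical value in $[c_1,c_2]$. The deformation lemma gives a homotopy $\gamma_s$, $s\in[0,1]$, of $\gamma_0$ in the unit sphere, along which $\Phi$ does not increase and such that $\Phi\circ\gamma_1\le c_1$. Let $\Omega_s=\{q\in\Omega:\gamma_s(q)\in\mathcal N\}$. By \eqref{test} and \eqref{link}, the solutions of $\beta(\gamma_s(q))=q_0$ form a compact subset of the relatively open set $\{(s,q):q\in\Omega_s\}$. So the mod $2$ degree of $\beta\circ\gamma_s:\Omega_s\to\partial D$ at $q_0$ does not depend on $s$.

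For $s=1$ the degree is $0$, by \eqref{link}. For $s=0$ it is $1$, because $\Omega_0=\Omega$ and $\beta\circ\gamma_0$ is $C\eta$-close to the inclusion. This contradiction produces a positive solution $u$ with $c_1\le\Phi(u)\le c_2$.

\smallskip
\textbf{Step 4.} \emph{The solution is not radial.} A positive radial solution solves the Dirichlet problem in $B_1$, so there is only one \cite{GNN}. Call it $\tilde u$; it minimizes $\mathcal E$ among radial functions. With $\vartheta=2|D|/|\S^{N-1}|$ we have
\[
\mathcal E(\tilde u)=\frac A2\,\frac{p-1}{p+1}\log\vartheta+m_\e ,
\]
where $m_\e$ is the radial minimum for the half-ball. The H\"older and Sobolev inequalities give $m_\e\ge\frac AN\log A-C\e$. So $\Phi(\tilde u)\to+\infty$ if $\vartheta>1$.

To bound $m_\e$ from above, use $w=U_{\delta,0}-U_{\delta,0}|_{|x|=1}$ with $\delta=\e^{1/(N-2)}=\delta_\e/d_\e$. On the half-ball both $\int|\nabla w|^2$ and $\int w^{2^*}$ equal $A+O(\e)$. Arguing as in \eqref{sub},
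\[
m_\e\le\frac AN\log A-b\e\log\delta+C\e\le e_\e+b\e\log d_\e+C\e .
\]
So $\Phi(\tilde u)\to-\infty$ if $\vartheta\le1$. In both cases $u\ne\tilde u$ for small $\e$.
\end{proof}

\section{The critical Neumann problem in nonconvex cones}
Until Subsection \ref{last} we take $N=3$. Then $2H$ is the geodesic curvature of $\partial D$. A proper smooth domain of $\S^2$ whose boundary has nonnegative geodesic curvature is convex. Hence
\begin{equation}\label{nonconvex}
\Sigma\text{ is nonconvex if and only if }h>0\text{ somewhere on }\partial D .
\end{equation}

For $\ell\in\R^k$ with positive entries and $q\in(\partial D)^k$ we set
\[
\delta_i=e^{-\ell_i},\quad \bd=\max_i\delta_i,\quad \xi_i=\sqrt{1-\delta_i^2}\;q_i,\quad U_i=U_{\delta_i,\xi_i},\quad d_{ij}=|q_i-q_j|,\quad \epsilon_{ij}=\frac{\sqrt{\delta_i\delta_j}}{d_{ij}} .
\]
With this choice of $\xi_i$, each $U_i$ is Kelvin invariant. The parameters range in
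\[
\mathcal P=\{(\ell,q)\in\mathcal K\times(\partial D)^k:\ d_{ij}\ge\bd^{1/5}\text{ for }i\ne j\},\qquad
\mathcal K=\{\ell:\ k^{2/3}\le\ell_i\le\tfrac98\ell_j\text{ for all }i,j\}.
\]
The set $\mathcal K$ is closed and convex. Unless otherwise stated, constants are independent of $k$, and $o(1)$ refers to $k\to\infty$, uniformly on $\mathcal P$.

\begin{proposition}\label{red}
For large $k$ there is a $C^1$ map $(\ell,q)\mapsto u(\ell,q)\in X$, defined near $\mathcal P$, with Kelvin invariant values, such that $F=J(u(\ell,q))-kA/3$ has the following properties on $\mathcal P$. If $dF(\ell,q)=0$, then $J'(u(\ell,q))=0$. Moreover
\begin{gather}
F=a\sum_ih(q_i)\,\delta_i\ell_i-\sum_{i<j}I_{ij}+O\Big(\sum_i\delta_i\Big),\qquad\text{with }I_{ij}\asymp\epsilon_{ij},\label{F0}\\
\frac{\partial F}{\partial\ell_i}\ge c\sum_{j\ne i}\sqrt{\delta_i\delta_j}-C\delta_i\ell_i .\label{F1}
\end{gather}
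\end{proposition}

We first derive Theorem \ref{T3} from this proposition, which is proved in Subsection \ref{ssred}.

\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C}}
\begin{proof}[Proof of Theorem \ref{T3}]
Fix $k$ large and let $\ell^*=(k^{2/3},\dots,k^{2/3})$. We record four properties of $F$.

\smallskip
(a) By \eqref{F0}, $F\le Ck\bd|\log\bd|-c\sum_{i<j}\epsilon_{ij}$. In particular $\{F\ge c_0\}\subset\mathcal P$ is compact for every $c_0>0$.

\smallskip
(b) \emph{$F<0$ if some $d_{ij}$ equals $\bd^{1/5}$, and also if $\ell=\ell^*$.} In the first case $\epsilon_{ij}\ge\bd^{\frac98-\frac15}=\bd^{37/40}$, while $k\le|\log\bd|^{3/2}$. In the second case $F\le(Ck^{5/3}-ck^2)\bd$. It follows that $\{F>0\}$ is relatively open in $\mathcal K\times(\partial D)^k$.

\smallskip
(c) \emph{If $\ell\in\partial\mathcal K$ and $\ell_i=\max_j\ell_j$, then $\partial F/\partial\ell_i>0$.} If $\min_j\ell_j=k^{2/3}$, the sum in \eqref{F1} is at least $(k-1)\delta_i$, while $\ell_i\le\frac98k^{2/3}$. Otherwise $\delta_i=\bd^{9/8}$, and the sum is at least $\delta_i\bd^{-1/16}$, while $\ell_i=\frac98|\log\bd|$. Consequently, if $\ell\in\partial\mathcal K\setminus\{\ell^*\}$, slightly lowering all the largest coordinates keeps $\ell$ in $\mathcal K$ and decreases $F$ to first order.

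\smallskip
(d) By \eqref{nonconvex} we can choose distinct points $q_1^0,\dots,q_k^0$ where $h>0$. Let $s_0>k^{2/3}$ be large, depending on $k$ and $q^0$. Then the compact set
\[
\mathcal V=\{(\ell,q^0):\ \ell\in\mathcal K,\ \min_i\ell_i=s_0\}
\]
lies in $\mathcal P$. On $\mathcal V$, \eqref{F0} gives $F\ge\big(a s_0\min_ih(q_i^0)-C(k,q^0)\big)\sum_i\delta_i>0$. Put $c_0=\min_{\mathcal V}F>0$.

\smallskip
Suppose that $F$ has no critical point in $\{F\ge c_0\}$. We identify tangent vectors to $(\partial D)^k$ with elements of $\R^k$ by arc length. By (b) and (c), for each point $(\ell,q)$ of $\{F\ge c_0\}$ there are $\ell'\in\mathcal K$ and $v\in\R^k$ with $dF(\ell,q)[\ell'-\ell,v]<0$. This inequality persists near that point with the same $\ell'$ and $v$. By (a), finitely many smooth cut-offs $\zeta_m\ge0$ give a vector field
\[
Y(\ell,q)=\sum_m\zeta_m(\ell,q)\,(\ell'_m-\ell,\ v_m)\qquad\text{on }\mathcal K\times(\partial D)^k,
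\]
compactly supported in $\{F>0\}$, such that $dF[Y]\le0$ on its support and $dF[Y]<0$ on $\{F\ge c_0\}$. Since $\mathcal K$ is convex, the forward flow $\psi_t$ of $Y$ preserves $\mathcal K\times(\partial D)^k$. For $T$ large the image of $\psi_T$ misses $\{F\ge c_0\}$, and hence it misses $\mathcal V$.

Let $\iota(s,q)=((s,\dots,s),q)$ and $\pi(\ell,q)=(\min_i\ell_i,q)$. The maps $\pi\circ\psi_t\circ\iota$, $0\le t\le T$, form a homotopy of self-maps of $[k^{2/3},\infty)\times(\partial D)^k$ starting at the identity. By (b) and the compactness of the support of $Y$, each of them is the identity for $s=k^{2/3}$ and for large $s$. By degree theory, $\pi\circ\psi_T\circ\iota$ takes the value $(s_0,q^0)$. So the image of $\psi_T$ meets $\mathcal V$, a contradiction.

Thus $F$ has a critical point in $\{F\ge c_0\}$, and there $0<F\le Ck\bd|\log\bd|=o(1)$. The corresponding function $u_k\neq0$ is a weak solution of $-\Delta u=u_+^5$ with the Neumann condition. It is therefore positive, and $\|u_k\|^2=3J(u_k)=kA+o(1)$. Radial solutions have $\|u\|^2<2A$, so $u_k$ is not radial. Finally, $u_k$ is bounded near the vertex by Moser's iteration (see \cite[Lemma 2.1]{CFR} and \cite[Remark 3.2]{CPP}). Kelvin invariance then gives $u_k=O(|x|^{-1})$ at infinity.
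\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Theorem \ref{T2} gives (i)$\Rightarrow$(ii). Subcritical solutions are bounded \cite[Proposition 3.1]{CPP}, so (ii)$\Rightarrow$(iii). Theorem \ref{T1} and \eqref{nonconvex} give (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(iv) is the classification in \cite{LPT,CFR}, and (iv)$\Rightarrow$(v) is clear. Theorem \ref{T3} gives (v)$\Rightarrow$(i).
\end{proof}

\subsection{Proof of Proposition \ref{red}}\label{ssred}
We work in the space $X_K$ of Kelvin invariant elements of $X$. Since $J$ is Kelvin invariant, critical points of $J|_{X_K}$ are critical points of $J$. We write $O^*(\cdot)$ for a bound that holds up to a fixed power of $|\log\bd|$; this absorbs all powers of $k$. All the estimates below remain valid in a small neighbourhood of $\mathcal P$.

\smallskip
\textbf{Step 1.} \emph{Projected bubbles.} The cone $\Sigma$ is a uniform domain, because it is dilation invariant and $D$ is smooth and connected. In an unbounded uniform domain the Neumann heat kernel satisfies two-sided Gaussian bounds \cite[Chapter 3]{GS}. Integrating them in time, the Neumann Green function of $\Sigma$ satisfies $G(x,y)\asymp|x-y|^{-1}$.

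Define $V_i\in X_K$ by $\langle V_i,\phi\rangle=\int U_i^5\phi$ for all $\phi\in X$. Let $\partial$ stand for $\delta_i\partial_{\delta_i}$ or $\delta_i\partial_{q_i}$. Define $Z_i^m$ as in Section 2, with $e_1$ tangent to $\partial D$ and $e_2=q_i$. Then $\partial U_i$ equals $Z_i^0-\delta_i|\xi_i|^{-1}Z_i^2$ or $|\xi_i|Z_i^1$, respectively. The bounds on $G$ give $V_i\asymp U_i$ and $|\partial V_i|\le CU_i$.

The functions $\rho=V_i-U_i$ and $\rho=\partial V_i-\partial U_i$ are harmonic, with Neumann data controlled by \eqref{flux}. By \eqref{trace} and Green's representation,
\begin{equation}\label{proj}
\|\rho\|\le C\sqrt{\delta_i},\qquad |\rho(x)|\le C\int_{\partial\Sigma}\frac{U_i(y)\,d\sigma(y)}{|x-y|(1+|y|^2)}\le C\sqrt{\delta_i}\,\ell_i .
\end{equation}
For $i\neq j$ we have $U_j\le C\sqrt{\delta_j}/d_{ij}$ outside $B_{d_{ij}/2}(\xi_j)$, and $U_i\le C\sqrt{\delta_i}/d_{ij}$ inside this ball. It follows that
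\begin{equation}\label{inter}
\int U_i^5U_j\asymp\epsilon_{ij},\qquad |U_i^4U_j|_{6/5}\le C\epsilon_{ij},\qquad \int U_i^4U_j^2\le C\epsilon_{ij}^2,\qquad \int U_i^4U_j\le C\sqrt{\delta_i}\,\epsilon_{ij},
\end{equation}
where $\epsilon_{ij}\le\bd^{4/5}$. In particular $I_{ij}:=\langle V_i,V_j\rangle=\int U_i^5V_j\asymp\epsilon_{ij}$. By \eqref{proj}, \eqref{inter} and rescaling, the Gram matrix of the $3k$ functions $V_i,\partial V_i$ is, up to $o(1)$ in operator norm, diagonal with entries $\asymp1$.

Let $W=\sum_iV_i$. A monomial of degree five in the $U_j$ that is not a pure power is at most $\sum_{j\ne l}U_j^4U_l$. Hence, by \eqref{proj}, each of the functions
\[
\sum_jU_j^5-W^5,\qquad U_i^4\partial U_i-W^4\partial V_i,\qquad U_i^5-W^4V_i
\]
is bounded by $Ck^5\big(\sum_{j\neq l}U_j^4U_l+\sum_j\sqrt{\delta_j}\,\ell_jU_j^4\big)$. Using \eqref{inter} and $|U_j^4|_{6/5}\le C\sqrt{\delta_j}$, we get
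\begin{equation}\label{err}
\|J'(W)\|+\|J''(W)[\partial V_i,\cdot\,]\|+\|J''(W)[V_i,\cdot\,]+4\langle V_i,\cdot\,\rangle\|=O^*(\bd^{4/5}).
\end{equation}

\smallskip
\textbf{Step 2.} \emph{Uniform invertibility.} Let $\mathcal H\subset X_K$ be the orthogonal complement of the $2k$ functions $\partial V_i$. Split it orthogonally as $\mathcal H_-\oplus\mathcal H_+$, where $\mathcal H_-$ is spanned by the projections of the $V_i$ on $\mathcal H$. By \eqref{err} and the bound on the Gram matrix,
\[
J''(W)[\phi,\phi]=(-4+o(1))\|\phi\|^2\qquad\text{for }\phi\in\mathcal H_- .
\]

Now let $\phi\in\mathcal H_+$ with $\|\phi\|=1$. The function $\frac12U_i+x\cdot\nabla U_i=-Z_i^0-\delta_i^{-1}|\xi_i|Z_i^2$ is odd under the Kelvin transform, so it is orthogonal to $\phi$. Together with \eqref{proj}, this gives $\langle\phi,Z\rangle=O(\bd^{1/2})$ for all $Z\in\{U_i,Z_i^0,Z_i^1,Z_i^2\}$.

Let $\chi_i$ equal $1$ for $|x-\xi_i|\le\bd^{1/2}$, equal $0$ for $|x-\xi_i|\ge\bd^{1/4}$, and be affine in $\log|x-\xi_i|$ in between. The supports are disjoint, and
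\[
\sum_i\int|\nabla\chi_i|^3\le Ck|\log\bd|^{-2}\le Ck^{-1/3}.
\]
By the H\"older and Sobolev inequalities, $\sum_i\|\chi_i\phi\|^2\le1+o(1)$. Outside $B_{\bd^{1/2}}(\xi_i)$, the $L^6$ norm of $Z$ and the $L^2$ norm of $\nabla Z$ are $O(\bd^{1/4})$. Therefore
\[
\langle\chi_i\phi,Z\rangle=O(\bd^{1/4}),\qquad \Big|W^4-\sum_i\chi_i^2U_i^4\Big|_{3/2}=O^*(\bd^{1/4}).
\]
Apply Proposition \ref{coer} to each $\chi_i\phi$ and sum over $i$. This gives $(5+\sigma)\int W^4\phi^2\le1+o(1)$, so $J''(W)[\phi,\phi]\ge c$.

We conclude that $J''(W)[\phi_++\phi_-,\phi_+-\phi_-]\ge c\|\phi_++\phi_-\|^2$ for $\phi_\pm\in\mathcal H_\pm$. So the self-adjoint operator induced by $J''(W)$ on $\mathcal H$ has an inverse bounded independently of $k$.

\smallskip
\textbf{Step 3.} \emph{The reduction.} On the unit ball around $W$ we have $\|J'''\|\le Ck^3$. By \eqref{err}, Step 2 and the contraction principle, there is a locally unique $\phi\in\mathcal H$ with
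\[
\|\phi\|=O^*(\bd^{4/5}),\qquad J'(W+\phi)|_{\mathcal H}=0 .
\]
By the implicit function theorem, $\phi$ is $C^1$ in $(\ell,q)$. We set $u(\ell,q)=W+\phi$.

Number the derivatives $\partial$ as $\partial_1,\dots,\partial_{2k}$ and let $T_m=\partial_mW$. Then $\nabla J(u)=\sum_mc_mT_m$ with $c_m=O^*(\bd^{4/5})$. Differentiating $\langle T_m,\phi\rangle=0$ gives $\langle T_m,\partial_n\phi\rangle=-\langle\partial_nT_m,\phi\rangle$. Also $\|\partial_nT_m\|\le C$, because $|\partial_n\partial_mU_i^5|\le CU_i^5$. Hence
\[
\partial_nF=\sum_mc_m\big(\langle T_m,T_n\rangle-\langle\partial_nT_m,\phi\rangle\big)=J'(u)[T_n]+O^*(\bd^{8/5}).
\]
The matrix in parentheses is invertible, so $dF=0$ implies $J'(u)=0$. Expanding $J(u)$ and $J'(u)[T_n]$ around $W$ and using \eqref{err}, we also obtain
\begin{equation}\label{FW}
F=J(W)-kA/3+O^*(\bd^{8/5}),\qquad \partial_nF=J'(W)[T_n]+O^*(\bd^{8/5}).
\end{equation}
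Since $\delta_i\ge\bd^{9/8}$, any term $O^*(\bd^{8/5})$ is $O(\delta_i)$ for every $i$.

\smallskip
\textbf{Step 4.} \emph{Proof of \eqref{F0}.} A monomial of degree six in the $U_j$ with all exponents at most four is bounded by $\sum_{j\ne l}U_j^4U_l^2$. By \eqref{inter}, all such terms contribute $O^*(\bd^{8/5})$ after integration. By \eqref{proj} and \eqref{inter}, $\int|V_i^5-U_i^5|U_j=O^*(\bd^{9/5})$ for $i\ne j$. Expanding $W^6$, we get
\[
J(W)=\sum_iJ(V_i)+\sum_{i<j}I_{ij}-\sum_{i\ne j}\int V_i^5V_j+O^*(\bd^{8/5})=\sum_iJ(V_i)-\sum_{i<j}I_{ij}+O^*(\bd^{8/5}).
\]
Since $\nabla J(U_i)=U_i-V_i$, \eqref{proj} gives $J(V_i)=J(U_i)+O(\delta_i)$. Now \eqref{F0} follows from Proposition \ref{one} and \eqref{FW}.

\smallskip
\textbf{Step 5.} \emph{Proof of \eqref{F1}.} Let $\partial=\delta_i\partial_{\delta_i}=-\partial/\partial\ell_i$. By \eqref{proj},
\[
\Big|\int(U_i^5-V_i^5)\,\partial V_i\Big|\le C\delta_i\ell_i,\qquad |V_i^4\partial V_i-U_i^4Z_i^0|\le C\sqrt{\delta_i}\,\ell_iU_i^4 .
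\]
Expanding $W^5$ and treating the remaining terms as in Step 4, we find
\begin{equation}\label{der}
J'(W)[\partial V_i]=\int\Big(\sum_jU_j^5-W^5\Big)\partial V_i=-5\sum_{j\ne i}\int U_i^4Z_i^0V_j+O(\delta_i\ell_i).
\end{equation}

Let $B=\Sigma\cap B_{\bd^{1/2}}(\xi_i)$. Outside $B$ we have $|Z_i^0|\le C$. By \eqref{inter}, that region contributes $o(\epsilon_{ij})$ to the $j$-th integral.

In $\Sigma\cap B_{d_{ij}/4}(\xi_i)$ we have $V_j\asymp\sqrt{\delta_j}/d_{ij}$ and $|\Delta V_j|\le C\sqrt{\delta_j}/d_{ij}^3$. The part of $\partial\Sigma$ in this ball is uniformly smooth, and $\partial_\nu V_j=0$ on it. The gradient estimate for the Neumann problem gives $|\nabla V_j|\le C\sqrt{\delta_j}/d_{ij}^2$ in the ball of half the radius. Hence $V_j=(1+o(1))V_j(\xi_i)$ in $B$.

Finally, $\int_BU_i^4|Z_i^0|\le C\sqrt{\delta_i}$. Differentiating $\int_{\R^3}U_{\delta,0}^5=\sqrt\delta\int_{\R^3}U_{1,0}^5$ in $\delta$ and rescaling $B$ to a half-space, we get
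\[
5\int_BU_i^4Z_i^0=\sqrt{\delta_i}\,\Big(\frac14\int_{\R^3}U_{1,0}^5+o(1)\Big).
\]
Thus $\int U_i^4Z_i^0V_j\ge c\,\epsilon_{ij}\ge\frac c2\sqrt{\delta_i\delta_j}$. Together with \eqref{der} and \eqref{FW}, this proves \eqref{F1}. \qed

\subsection{Least energy solutions and proof of Proposition \ref{P}}\label{last}
Let $N\ge3$. In geodesic polar coordinates $(t,\theta)$ around a point of $\S^{N-1}$, let
\[
D=\{t<\rho R(\theta)\},\qquad 0<\rho<\pi/8,\qquad R\in C^\infty(\S^{N-2};[1,2]).
\]
Let $v\in H^1(D)$ have mean zero on the cap $D_0=\{t<\rho\}$. Along each ray,
\[
\int_\rho^{\rho R}v^2\,dt\le C\int_{\rho/2}^\rho v^2\,dt+C\rho^2\int_{\rho/2}^{\rho R}|\partial_tv|^2\,dt .
\]
The volume density is comparable to $\rho^{N-2}$ for $\rho/2\le t\le2\rho$. Integrating in $\theta$ and using the Poincar\'e inequality on $D_0$, we get $\int_Dv^2\le C\rho^2\int_D|\nabla v|^2$ with $C=C(N)$. So we can fix $\rho$ such that $\lambda_1(D)>M$ for every choice of $R$.

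Now take $R=2$ on a subset of $\S^{N-2}$ of measure $m$, and $R=1$ outside a set of measure $2m$. Fix a nonzero $\zeta\in C_c^\infty(1,2)$ and consider $u=\zeta(|x|)(t-\rho)_+$. Then $\|u\|^2\le Cm$ and $\int|u|^{2^*}\ge cm$, so the Sobolev quotient $\|u\|^2/|u|_{2^*}^2$ is at most $Cm^{2/N}$. On the other hand, by the Sobolev inequality in $\R^N$, every radial function has quotient at least $(2A|D_0|/|\S^{N-1}|)^{2/N}$. Hence, for small $m$, no minimizer is radial.

Minimizers do exist, because the infimum is attained whenever $\bar D$ lies in an open half-sphere (\cite{CP}; see also \cite[Theorem 4.1]{CPP}). \qed

\end{document}
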